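\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\low}{\mathrm{low}}

\begin{document}

\title{Unavoidable crossings of fold lines in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


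\begin{abstract}
A stable map from a closed manifold to a surface is called image simple if it is injective on its singular set.
Saeki has shown that every closed connected manifold of even dimension admits image simple maps to the plane and to the $2$-sphere, whereas in dimension three there is an obstruction coming from hyperbolic geometry.
In this paper, we settle the remaining dimensions.
For every odd $n \geq 5$ we construct a closed orientable $n$-manifold with polycyclic fundamental group such that each of its stable maps to an orientable surface has two fold points of middle index on one component of a fiber.
The obstruction is a Reidemeister torsion over a skew field.
We express it on the one hand as a sum over the components of the singular set, and on the other hand as a Stiefel-Whitney number.
\end{abstract}

\maketitle

\section{Introduction}

The singular values of a stable map from a closed $n$-manifold to a surface form a curve with finitely many cusps and crossings.
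It is a basic problem of global singularity theory to decide which of these are forced by the topology of the source manifold.
For cusps the answer is due to Levine \cite{lev}: on a connected manifold mapped to the plane, all cusps but at most one can be eliminated, and none is needed in odd dimensions.

For crossings the answer depends on the dimension.
Saeki \cite{sae96} proved that a closed orientable $3$-manifold has a fold map to the plane without crossings if and only if it is a graph manifold, and Kitazawa and Saeki \cite{ks} obtained the same characterization for round fold maps.
Costantino-Thurston \cite{ct} and Gromov \cite{gro} bounded the number of crossings of a stable map of a $3$-manifold to the plane from below in terms of the simplicial volume.
In dimension four, by contrast, Baykur and Saeki \cite{bs} showed how to remove all crossings.
Saeki \cite{sae24} then proved that every closed connected manifold of even dimension has stable maps to $\R^{2}$ and to $S^{2}$ without crossings.
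Such maps are called \emph{image simple}.
In odd dimensions the maps constructed in \cite{sae24} may have crossings, and the work of Sadykov and Saeki \cite{ss} on image simple maps of odd-dimensional manifolds starts from a given such map.
To our knowledge, it has remained open in every odd dimension $n \geq 5$ whether all closed $n$-manifolds admit image simple maps.
\par\medskip

In this paper, we show that the answer is negative in all these dimensions (see \Cref{main theorem} and \Cref{main corollary}).
More precisely, we find manifolds on which two fold lines of middle index must cross in such a way that the two fold points lie on the same component of the fiber.

Our method resembles that of Wrazidlo \cite{wra}.
To compute cusp cobordism groups of Morse functions, he chooses a side of each fold line in a way that switches at cusps, and he distributes an Euler characteristic over the components of the singular set.
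We work with Reidemeister torsion rather than the Euler characteristic.
The cohomology of the fibers with coefficients in a skew field selects such a side, except along certain circles of folds of middle index.
In the absence of crossings, the torsion turns out to be a sum of contributions of these circles (see \Cref{localization}).
We then construct coefficients for which no circle can contribute, although the torsion is non-zero.
It is computed by following the singular set of a cusp cobordism between two Morse functions on a double cover (see \Cref{characteristic number}).

Several ingredients are adapted from earlier work.
The torsion of a bounding manifold is related to its intersection form by Milnor's duality theorem \cite{mil62}; see Cha and Friedl \cite{cf}.
The role of the class $w_{n-1}$ in torsion duality is known from Turaev's Euler structures \cite{tur, ft}.
Abdurrahman and Venkatesh \cite{av} identified the symplectic torsion of a $3$-manifold modulo squares with a characteristic number, which suggested looking for a formula of that kind.
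Our truncation argument is modelled on intersection homology \cite{gm} and on the decomposition of self-dual sheaves by Cappell and Shaneson \cite{cs}.
The use of leading terms to study a skew field modulo its hermitian elements comes from Yanchevskii's reduced unitary $K$-theory \cite{yan}, and the groups of \Cref{groups} are in the spirit of Kan and Thurston \cite{kt}.

\Cref{statement} contains the precise statements, and \Cref{preliminaries} fixes our conventions on torsion.
In \Cref{singular set} we localize the torsion on the singular set.
The coefficients are constructed in \Cref{groups}, and the resulting torsion is computed in \Cref{SW}.
These results are combined in \Cref{proof}.

Manifolds are smooth, and target surfaces have no boundary.
We write $S(f)$ for the singular set of a map $f$, and we regard $\Z/2$ as a subgroup of $\Q/\Z$.

\section{Statement of main result}\label{statement}

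Let $M$ be a closed manifold of dimension $n = 2k+1$, and let $N$ be a surface.
A singular point of $f \colon M \rightarrow N$ is a \emph{fold point} or a \emph{cusp} if $f$ is given in suitable charts by
$$
(x_{1}, \pm x_{2}^{2} \pm \dots \pm x_{n}^{2}) \qquad \text{or} \qquad (x_{1}, x_{1}x_{2} + x_{2}^{3} \pm x_{3}^{2} \pm \dots \pm x_{n}^{2}),
$$
respectively.
We speak of a \emph{middle} fold point if its quadratic form has $k$ signs of each kind.
The map $f$ is \emph{stable} if it has only fold points and cusps, the fold lines are immersed with normal crossings, and the fiber through a cusp contains no other singular point.

\begin{definition}[middle crossing]
A \emph{middle crossing} of a stable map $f$ is a connected component of a fiber of $f$ that contains two middle fold points.
\end{definition}

A stable map is \emph{image simple} if it is injective on $S(f)$.
It is \emph{simple} if it has no cusps and no component of a fiber contains two singular points.
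Maps of either kind have no middle crossings.
Round fold maps, whose singular set is embedded as a family of concentric circles in $\R^{2}$, are image simple.

We can now state our result.

\begin{theorem}\label{main theorem}
Let $n \geq 5$ be odd.
There are a torsion-free polycyclic group $G$ and classes $u, w \in H^{1}(G; \Z/2)$ with the following properties.
For a closed connected oriented $n$-manifold $M$ and a homomorphism $\rho \colon \pi_{1}(M) \rightarrow G$, put
$$
\kappa(M, \rho) = \sum_{j=1}^{n-1} \big\langle \rho^{*}(u w^{j}) \, w_{n-1-j}(M), [M] \big\rangle \in \Z/2.
$$
\begin{enumerate}[(a)]
\item If $\kappa(M, \rho) \neq 0$, then every stable map from $M$ to an orientable surface has a middle crossing.
\item There is a pair $(M, \rho)$ such that $\rho$ is an isomorphism and $\kappa(M, \rho) \neq 0$.
\end{enumerate}
\end{theorem}

Together with Saeki's existence theorem for even $n$ quoted in the introduction, this yields

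\begin{corollary}\label{main corollary}
Let $n \geq 4$, and let $N = \R^{2}$ or $N = S^{2}$.
Every closed connected orientable $n$-manifold admits an image simple stable map to $N$ if and only if $n$ is even.
For odd $n$ there are such manifolds which moreover admit no simple stable map to $N$, and no round fold map to the plane.
\end{corollary}

\begin{remark}[further examples]
Stiefel-Whitney classes are homotopy invariant, so the conclusion of (a) passes to all closed manifolds homotopy equivalent to $M$.
It also passes to $M \# Z$ for every closed connected oriented $n$-manifold $Z$, since we may extend $\rho$ trivially over $Z$.
The manifolds $M \# (-M) \# Z$ show that there are examples in every oriented cobordism class.
\end{remark}

\begin{remark}[comparison with dimension three]
The manifolds in (b) have amenable fundamental group, and hence zero simplicial volume.
Thus our obstruction is of a different nature from the one in \cite{ct, gro}.
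\end{remark}

\begin{remark}[scope]
For $N = S^{2}$, no crossing that involves a fold of another index can be forced, because every closed connected manifold of odd dimension $n \geq 3$ has a stable map to $S^{2}$ with only middle fold points \cite{sae24}.
Our proof uses both the fundamental group of $M$ and the orientation of $N$.
We make no claim about simply connected sources or non-orientable targets.
\end{remark}

\section{Preliminaries on torsion}\label{preliminaries}

\subsection{Volumes}
Let $\Delta$ be a skew field whose center contains $\R$.
A \emph{character} of $\Delta$ is a homomorphism $\nu \colon \Delta^{\times} \rightarrow \Q/\Z$ that vanishes on $\R^{\times}$.
It extends to invertible matrices by means of the Dieudonn\'e determinant.
Since $\nu(-1) = 0$, signs of maps and orderings of bases will play no role.

A \emph{volume} on a finite-dimensional graded right $\Delta$-vector space is a $\Q/\Z$-valued function $\omega$ on its graded bases such that
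$$
\omega(bP) = \omega(b) + \sum_{j} (-1)^{j} \nu(P_{j})
$$
for every change of basis $P = (P_{j})$.
Two volumes differ by a constant, and a volume on the zero space is an element of $\Q/\Z$.
A basis determines the volume that vanishes on it.
By a volume on a complex with finite-dimensional cohomology we mean a volume on its cohomology.
In this language, the standard properties of torsion \cite[\S\S 3--5]{mil66} read as follows.

\begin{enumerate}[(V1)]
\item A volume on the graded space underlying a finite-dimensional complex induces a volume on its cohomology. Nothing changes if the differential is zero.
\item In an exact triangle $C' \rightarrow C \rightarrow C''$, volumes on two terms determine a volume on the third through the long exact sequence. We write $\omega = \omega' + \omega''$. This sum is associative and compatible with (V1) and with $3 \times 3$ diagrams. For a finite filtration, the sum of the volumes of the graded pieces is obtained by applying (V1) to the pages of the spectral sequence.
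\item A space of the form $A \otimes_{\Q} \Delta$ has a \emph{rational volume}, given by any basis of $A$. Rational volumes are respected by (V1) and (V2) whenever the maps involved are defined over $\Q$.
\end{enumerate}

\subsection{Duality}
Suppose that $\Delta$ has an $\R$-linear involution $a \mapsto \bar{a}$, with $\overline{ab} = \bar{b}\bar{a}$.
We call $a$ \emph{$\pm$hermitian} if $\bar{a} = \pm a$, and use the same word for matrices and for graded sesquilinear pairings, where the sign may depend on the degrees.

\begin{definition}[balanced character]
A character is \emph{balanced} if it vanishes on all non-zero $\pm$hermitian elements.
\end{definition}

Let $\nu$ be balanced.
Then $\nu(\bar{a}) = -\nu(a)$, because $\bar{a}a$ is hermitian.
Hence $\nu(\bar{P}^{T}) = -\nu(P)$, and congruent matrices have the same value of $\nu$.
An invertible $\pm$hermitian matrix is congruent to a sum of $1 \times 1$ blocks and standard hyperbolic blocks, so $\nu$ vanishes on it.

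Let $A$ and $B$ be graded spaces with volumes and with perfect pairings $A^{j} \times B^{d-j} \rightarrow \Delta$, where $d$ is odd.
For dual bases $b$ and $b^{*}$, the number
$$
\delta(A, B) = \omega_{A}(b) + \omega_{B}(b^{*})
$$
is independent of $b$, since $j$ and $d-j$ have opposite parity.
For the same reason, two mutually dual based exact sequences make opposite contributions to (V2).
Thus, if the long exact sequences of $A' \rightarrow A \rightarrow A''$ and $B'' \rightarrow B \rightarrow B'$ are dual up to sign, and the volumes satisfy (V2), then
\begin{align}\label{additivity}
\delta(A, B) = \delta(A', B') + \delta(A'', B'').
\end{align}

If a space $H$ with a volume $\omega$ carries a perfect $\pm$hermitian pairing of odd degree $d$, we put $t(H) = \omega(b)$.
Here $b$ is \emph{self-dual}, that is, its parts in degrees $j < d/2$ and $d-j$ are dual.
This is again independent of $b$, and $\delta(H, H) = 2t(H)$.
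We use $\delta$ and $t$ for complexes by passing to cohomology.

\begin{lemma}\label{lagrangian}
Let $A$, $B$ and $H$ be as above, and let
$$
\dots \rightarrow A^{j} \rightarrow H^{j} \rightarrow B^{j} \stackrel{\partial}{\rightarrow} A^{j+1} \rightarrow \dots
$$
be exact, with $\omega_{H} = \omega_{A} + \omega_{B}$.
Suppose that $A \rightarrow H$ and $H \rightarrow B$ are adjoint up to sign, and that the pairing $\langle \partial x, y \rangle$ on $B$ is $\pm$hermitian.
Then $t(H) = \delta(A, B)$.
\end{lemma}

\begin{proof}
Choose a self-dual basis of $H$ and dual bases of $A$ and $B$.
We must show that the based exact sequence contributes zero.
Write $d = 2e+1$, and cut the sequence at $\partial \colon B^{e} \rightarrow A^{e+1}$.
The spaces $B^{e}/\ker \partial$ and $\operatorname{im} \partial$ are dual, and we give them dual bases.
The two halves of the sequence are then dual, so their contributions cancel.
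What remains is the isomorphism $B^{e}/\ker \partial \rightarrow \operatorname{im} \partial$, whose matrix is $\pm$hermitian.
\end{proof}

\begin{corollary}\label{reduction}
Let $C$ be a complex with a $\pm$hermitian pairing of odd degree that is compatible with the differential.
Let $U \subset U' \subset C$ be subcomplexes with $\langle U, U' \rangle = 0$, and put $V = U'/U$ and $Q = C/U'$.
Suppose that the pairings on $C \times C$, $V \times V$ and $U \times Q$ are perfect on cohomology, and that $\omega_{C} = \omega_{U} + \omega_{V} + \omega_{Q}$.
Then $t(C) = \delta(U, Q) + t(V)$.
\end{corollary}

\begin{proof}
Equip $C \oplus V$ with the difference of the two pairings.
The diagonal copy of $U'$ is isotropic, and the quotient $B$ fits into $0 \rightarrow V \rightarrow B \rightarrow Q \rightarrow 0$.
This sequence is paired with $0 \rightarrow U \rightarrow U' \rightarrow V \rightarrow 0$, so $U' \times B$ is perfect on cohomology by the five lemma.
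\Cref{lagrangian} and (\ref{additivity}) give $t(C) + t(V) = \delta(U', B) = \delta(U, Q) + 2t(V)$.
\end{proof}

\subsection{Torsion of manifolds}\label{manifolds}
Let $\Pi \subset \Delta^{\times}$ be a subgroup whose elements satisfy $\bar{\gamma} = \gamma^{-1}$, and let $\nu$ be a balanced character with $\nu(\Pi) = 0$.
A principal $\Pi$-bundle $\widehat{X} \rightarrow X$ defines a local system $\cL = \widehat{X} \times_{\Pi} \Delta$ of hermitian lines.
The points of $\widehat{X}$ give unit vectors of $\cL$, which we call \emph{frames}.
Unless other coefficients are shown, cohomology is taken with coefficients in $\cL$.

If $X$ is a compact polyhedron, then its cells, equipped with frames, define a volume $\omega_{X}$ on $H^{*}(X)$, and similarly for pairs.
It does not depend on the frames because $\nu(\Pi) = 0$, nor on the triangulation because homeomorphisms are simple homotopy equivalences \cite{cha}.
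If $X$ is a compact oriented $d$-manifold, then the dual cell decomposition \cite{mil62} shows that
\begin{align}\label{milnor duality}
\omega_{(X, \partial X)}(b^{*}) = (-1)^{d} \omega_{X}(b)
\end{align}
for Poincar\'e dual bases $b$ and $b^{*}$.
If $X$ is closed and $d$ is odd, we write $t(X)$ or $t_{\nu}(X)$ for $t(H^{*}(X))$.
It is additive under disjoint union and does not depend on the orientation.

\begin{lemma}\label{bordism}
We have $2t(X) = 0$.
If $X = \partial W$ for a compact oriented manifold $W$ over which $\widehat{X}$ extends, then $t(X) = 0$.
\end{lemma}

\begin{proof}
The first claim is (\ref{milnor duality}) for a self-dual basis.
For the second, \Cref{lagrangian} applied to the sequence of $(W, \partial W)$ gives $t(X) = \omega_{W}(b) - \omega_{(W, \partial W)}(b^{*})$, which vanishes by (\ref{milnor duality}).
\end{proof}

\section{Torsion and the singular set}\label{singular set}

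In this section, $\Delta$, $\Pi$ and $\nu$ are as in \Cref{manifolds}, $M$ is a closed connected oriented manifold of dimension $n = 2k+1 \geq 5$, and $\cL$ is defined by a homomorphism $\rho \colon \pi_{1}(M) \rightarrow \Pi$.

\begin{theorem}\label{localization}
Let $f$ be a stable map from $M$ to an orientable surface $N$ that has no middle crossing.
Then there are components $S_{1}, \dots, S_{r}$ of $S(f)$ and elements $g_{i} = \pm \rho([S_{i}]) \neq 1$ such that
$$
t(M) = \sum_{i=1}^{r} \pm \nu(1 - g_{i}).
$$
\end{theorem}

Only a neighborhood of $f(M)$ matters, so we assume that $N$ is closed, connected and oriented.
We write $F_{x} = f^{-1}(x)$.
By \Cref{bordism}, the number $t_{0} = t(F_{x})$ is the same for all regular values $x$, and $2t_{0} = 0$.

\subsection{Nearby fibers}\label{nearby}
Fix $x \in N$.
Around each singular point $p \in F_{x}$ choose a small ball $B_{p}$ whose boundary is transverse to $F_{x}$.
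For $y$ close to $x$, put $\Phi_{p, y} = F_{y} \cap B_{p}$.
The space $\Phi_{p, x}$ is a cone, and outside the balls $f$ is a trivial bundle over a neighborhood of $x$.
Hence the specialization map $r_{xy}$ fits into an exact sequence
\begin{align}\label{specialization}
\dots \rightarrow H^{j}(F_{x}) \stackrel{r_{xy}}{\longrightarrow} H^{j}(F_{y}) \rightarrow E^{j}_{xy} \stackrel{\partial}{\rightarrow} H^{j+1}(F_{x}) \rightarrow \dots,
\end{align}
where $E_{xy} = \bigoplus_{p} \widetilde{H}^{*}(\Phi_{p, y}; \Q) \otimes \Delta$ after a choice of frame on each $B_{p}$.
The cells outside the balls can be chosen to be the same for both fibers.
Therefore $\omega_{F_{y}}$ is the sum of $\omega_{F_{x}}$ and the rational volume of $E_{xy}$.
For $z$ close to $y$, the exact triangle $E_{xy} \rightarrow E_{xz} \rightarrow E_{yz}$ can be computed inside the balls, and so is defined over $\Q$.

The normal forms give the following homotopy types for $\Phi_{p, y}$, where $S^{-1} = \emptyset$.
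\begin{itemize}
\item At a fold point with $j$ minus signs, we get $S^{j-1}$ and $S^{2k-j-1}$ on the two sides of the fold line, and a point on the fold line.
\item At a cusp with $i$ minus signs, we get a point outside the cusp, $S^{i}$ and $S^{2k-1-i}$ on the two fold lines, and $S^{i} \vee S^{2k-1-i}$ between them.
\end{itemize}
The sequence (\ref{specialization}) is a direct sum over the components of $F_{x}$.
Since there is no middle crossing, \emph{each component contributes at most one dimension to $E^{k-1}_{xy}$}.
It follows that
$$
E^{\low}_{xy} = E_{xy}^{\leq k-2} \oplus \ker\big(\partial \colon E^{k-1}_{xy} \rightarrow H^{k}(F_{x})\big)
$$
is a subspace of $E_{xy}$ that is defined over $\Q$.

For a middle fold point $p \in F_{x}$, let $a_{\pm}(p) \in H^{k}(F_{x})$ be the images under $\partial$ of the generators of $\widetilde{H}^{k-1}(\Phi_{p, y}; \Z)$ for $y$ on the two sides.
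We call $p$ \emph{essential} if both are non-zero.
Let $V_{x} \subset H^{k}(F_{x})$ be the intersection of the kernels of $r_{xy}$ over all regular values $y$ close to $x$.

\begin{lemma}\label{local structure}
\begin{enumerate}[(a)]
\item If $p$ is essential, then $a_{+}(p) = a_{-}(p) \lambda$ with $\lambda$ $\pm$hermitian.
\item The classes $a_{+}(p)$ of the essential points $p \in F_{x}$ form a basis of $V_{x}$.
\item The essential points form a union of cusp-free components of $S(f)$.
\item No non-zero class in $H^{k}(F_{x})$ is killed by $r_{xy}$ for all $y \neq x$ close to $x$.
\item There are regular values $y$ arbitrarily close to $x$ for which $E_{xy}^{\geq k} = 0$ and $\partial E_{xy}^{k-1} = V_{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a).
Let $Z$ be the component of $F_{x}$ through $p$, and let $Z^{\circ}$ be the compact oriented $(2k-1)$-manifold obtained from it by removing the open balls.
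Its boundary consists of $S^{k-1} \times S^{k-1}$ and possibly some $S^{j-1} \times S^{2k-j-1}$ with $j \neq k$.
As $k \geq 2$, the space $H^{k-1}(\partial Z^{\circ})$ is a hyperbolic plane, with standard basis $e_{+}, e_{-}$.
The Mayer-Vietoris map $H^{k-1}(\partial Z^{\circ}) \rightarrow H^{k}(Z)$ sends $e_{\pm}$ to $a_{\pm}(p)$ up to sign.
Its kernel is the image of $H^{k-1}(Z^{\circ})$, which is an isotropic line by Poincar\'e duality.
Since $p$ is essential, this line is spanned by some $e_{+} - e_{-}\lambda$ with $\lambda \neq 0$, and isotropy means that $\bar{\lambda} = \pm \lambda$.

(b).
The kernel of $r_{xy}$ in degree $k$ is $\partial E^{k-1}_{xy}$, and we examine it on each component of $F_{x}$.
If the component contains a middle fold point $p$, then the kernel is spanned by $a_{+}(p)$ or by $a_{-}(p)$ according to the side of $y$.
If it contains a cusp, the kernel vanishes for $y$ outside the cusp.
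In all other cases it vanishes for all $y$.
Now use (a).

(c).
Let $p \in Z \subset F_{x}$ be a middle fold point, let $p'$ be a nearby fold point, and let $y = f(p')$.
Then $r_{xy}$ is injective on $H^{k}(Z)$ and carries $a_{\pm}(p)$ to $a_{\pm}(p')$.
So being essential is constant along fold lines.
It remains to show that $V_{y} = 0$ for $y$ on a fold line near the image $x$ of a cusp.
Take $z$ and $z'$ close to $y$, outside and inside the cusp, respectively.
The spaces $E_{xy}$, $E_{xz'}$, $E_{yz'}$ have dimensions $1$, $2$, $1$, so $E_{xy} \rightarrow E_{xz'}$ is injective.
Hence a class in $V_{y}$ maps to zero in $E_{xy}$, and is of the form $r_{xy}(c)$.
Then $r_{xz}(c) = 0$, and $c = 0$ because $r_{xz}$ is an isomorphism.

(d).
For a given component $Z$ of $F_{x}$, choose $y \neq x$ on the fold line of its middle fold point, or outside its cusp, if there is one.
Then $r_{xy}$ is injective on $H^{k}(Z)$.

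(e).
At a cusp, choose $y$ outside.
At a fold point which is not middle, choose the side of the sphere of smaller dimension, which is at most $k-2$.
At an inessential middle fold point, choose a side on which $a_{\pm}(p) = 0$, and at an essential one choose either side.
At a double point, the two sides can be chosen independently.
\end{proof}

\begin{remark}[choice of sides]
Along an inessential component of $S(f)$, the side selected in (e) switches at each cusp.
This is the behavior of the transverse vector fields in Section 4 of \cite{wra}.
\end{remark}

\subsection{Truncation}
Let $\Omega_{M}$ and $\Omega_{N}$ denote the de Rham complexes of sheaves.
The complex $\cP = f_{*}(\Omega_{M} \otimes_{\R} \cL)$ on $N$ has stalk cohomology $H^{*}(F_{x})$, and the spaces $V_{x}$ form a subsheaf of $\mathcal{H}^{k}(\cP)$.
Let $\cU = \tau_{\leq k-1} \cP$ be the canonical truncation.
Let $\cU' \subset \tau_{\leq k} \cP$ consist of all terms of degree less than $k$, and of those cocycles of degree $k$ whose germs represent classes in $V_{x}$.
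Put $\cV = \cU'/\cU$ and $\cQ = \cP/\cU'$.
The stalk cohomologies of $\cU$, $\cV$ and $\cQ$ are
$$
H^{\leq k-1}(F_{x}), \qquad V_{x}, \qquad H^{\geq k}(F_{x})/V_{x}.
$$
The cone of the specialization map from $\cU_{x}$ to $\cU_{y}$ has cohomology $E^{\low}_{xy}$.

For a bounded complex of sheaves $\cF$ and an open set $O \subset N$, let $C(O; \cF)$ and $C_{c}(O; \cF)$ be the complexes of all sections, and of compactly supported sections, of $\Omega_{N} \otimes_{\R} \cF$ over $O$.
As these sheaves are fine, both functors are exact, and they compute the hypercohomology groups $H^{*}(O; \cF)$ and $H_{c}^{*}(O; \cF)$.
The quasi-isomorphism $\eta \otimes \alpha \mapsto f^{*}\eta \wedge \alpha$ and integration over $M$ define a pairing
$$
C_{c}(O; \cP) \times C(O; \cP) \rightarrow \Delta
$$
of degree $n$.
It induces Poincar\'e duality on $f^{-1}(O)$, and is $\pm$hermitian for $O = N$.

\emph{This pairing vanishes between $\cU$ and $\cU'$.}
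Indeed, for degree reasons the integrand is locally on $N$ a sum of terms $f^{*}\eta \wedge \langle \alpha \wedge \beta \rangle$, where $\eta$ is a $2$-form, $\alpha$ is a closed $(k-1)$-form, and $\beta$ is a closed $k$-form which is exact on regular fibers.
The integral over each regular fiber is zero by Stokes' theorem, and the singular fibers form a set of measure zero.

Proper stable maps are triangulable, that is, topologically equivalent to simplicial maps \cite{ver, shi}.
We fix such triangulations of $M$ and $N$.
Over an open triangle $f$ is a product, so the singular values lie in the $1$-skeleton.
After subdividing, they form a subcomplex, and double points and images of cusps are vertices.
For an open simplex $\sigma$ of $N$, let $O_{\sigma}$ be its open star.
The cohomology sheaves of our complexes are constant on open simplices, so $C(O_{\sigma}; \cF)$ is quasi-isomorphic to the stalk $\cF_{\sigma}$ at any point of $\sigma$.
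Accordingly, we also use simplices $\sigma \leq \tau$ in place of $x$ and $y$ as indices.

\begin{lemma}\label{local duality}
The pairing $H^{*}_{c}(O_{\sigma}; \cU) \times H^{*}(O_{\sigma}; \cQ) \rightarrow \Delta$ is perfect.
\end{lemma}

\begin{proof}
Write $O = O_{\sigma}$.
The group $H_{c}^{j}(O; \cP/\cU)$ vanishes for $j < k$.
For $j = k$ it consists of the compactly supported sections of $\mathcal{H}^{k}(\cP)$ over $O$.
Such a section is supported in a vertex, so it vanishes by \Cref{local structure}(d).
Hence $H_{c}^{j}(O; \cU) \rightarrow H_{c}^{j}(O; \cP)$ is bijective for $j \leq k$ and injective for $j = k+1$.
Its source vanishes for $j > k+1$, and its target is dual to $H^{n-j}(F_{\sigma})$.

It remains to see that for $j = k+1$ the image is the annihilator of $V_{\sigma}$.
It is contained in the annihilator because $\cU$ and $\cU'$ are orthogonal.
Conversely, by the definition of $V_{\sigma}$, the annihilator is the sum of the images of $H_{c}^{k+1}(\tau; \cP)$ over the triangles $\tau \geq \sigma$.
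But $H_{c}^{k+1}(\tau; \cP) = H^{k-1}(F_{\tau}) = H_{c}^{k+1}(\tau; \cU)$.
\end{proof}

\subsection{Local contributions}
If the stalks $\cF_{\sigma}$ carry volumes, then the filtration by skeleta defines a volume on $H_{c}^{*}(Y; \cF)$ for every locally closed union $Y$ of open simplices.
The stalk $\cF_{\sigma}$ enters with the sign $(-1)^{\dim \sigma}$.
We give $\cP_{\sigma}$ the volume of $F_{\sigma}$.
This yields the volume $\omega_{M}$ on $C(N; \cP)$, because the simplices of $M$ that map onto $\sigma$ correspond to the cells of $F_{\sigma}$.
We give $\cV_{\sigma}$ the volume of the basis $a_{+}(p)$, which does not depend on the choice of sides by \Cref{local structure}(a).
Any volume on $\cU_{\sigma}$ then determines one on $\cQ_{\sigma}$ by
\begin{align}\label{three volumes}
\omega_{\cP_{\sigma}} = \omega_{\cU_{\sigma}} + \omega_{\cV_{\sigma}} + \omega_{\cQ_{\sigma}}.
\end{align}
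Given volumes on the stalks of $\cU$, \Cref{local duality} allows us to define
$$
\delta_{\sigma} = \delta\big(C_{c}(O_{\sigma}; \cU), \cQ_{\sigma}\big).
$$

For $\sigma \leq \tau$, let $T_{\sigma\tau}$ send a volume on $\cU_{\sigma}$ to its sum with the rational volume of $E^{\low}_{\sigma\tau}$, which is a volume on $\cU_{\tau}$.
For $\sigma \leq \sigma' \leq \tau$, the exact triangle $E^{\low}_{\sigma\sigma'} \rightarrow E^{\low}_{\sigma\tau} \rightarrow E^{\low}_{\sigma'\tau}$ is defined over $\Q$ by \Cref{nearby}.
Hence
\begin{align}\label{transitivity}
T_{\sigma'\tau} \circ T_{\sigma\sigma'} = T_{\sigma\tau}.
\end{align}

\begin{lemma}\label{local contribution}
Fix $\sigma$, and suppose that $\omega_{\cU_{\tau}} = T_{\sigma\tau}(\omega_{\cU_{\sigma}})$ for all $\tau \geq \sigma$.
Then $\delta_{\sigma} = t_{0}$.
\end{lemma}

\begin{proof}
For a triangle $\tau$, the pairing is Poincar\'e duality between $H^{\leq k-1}(F_{\tau})$ and $H^{\geq k}(F_{\tau})$, shifted by two degrees.
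Thus $\delta_{\tau} = t(F_{\tau}) = t_{0}$ by (\ref{three volumes}).

In general, choose a triangle $\tau \geq \sigma$ as in \Cref{local structure}(e).
Then $\cQ_{\sigma} \rightarrow \cQ_{\tau}$ is a quasi-isomorphism.
It preserves volumes by (\ref{three volumes}): the volumes of $\cP$ and $\cU$ change by the rational volumes of $E_{\sigma\tau}$ and $E^{\low}_{\sigma\tau}$, and $\partial$ identifies $E_{\sigma\tau}/E^{\low}_{\sigma\tau}$ with $V_{\sigma}$, taking a rational basis to classes $a_{\pm}(p)$.
By \Cref{local duality}, the adjoint map $H_{c}^{*}(\tau; \cU) \rightarrow H_{c}^{*}(O_{\sigma}; \cU)$ is an isomorphism.
To obtain $\delta_{\sigma} = \delta_{\tau}$, we show that it preserves volumes as well.
This means that for $Y = O_{\sigma} \setminus \tau$, the volume on $H_{c}^{*}(Y; \cU) = 0$ is zero.

On $O_{\sigma}$ there is an exact triangle $\mathcal{K} \rightarrow \cU \rightarrow \mathcal{E}$, where $\mathcal{K}$ is constant with value $\cU_{\sigma}$, and $\mathcal{E}$ has stalk cohomology $E^{\low}_{\sigma\sigma'}$ at $\sigma'$.
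By hypothesis, the stalk volumes of $\cU$ are the sums of a constant volume on $\mathcal{K}$ and the rational volumes on $\mathcal{E}$.
The group $H_{c}^{*}(Y; \mathcal{K})$ is computed by an acyclic rational complex tensored with $\cU_{\sigma}$, so it vanishes and has volume zero.
Consequently $H_{c}^{*}(Y; \mathcal{E}) = 0$.
The stalk of $\mathcal{E}$ at $\sigma$ is acyclic, so the spectral sequence of the filtration by skeleta is concentrated in the columns $1$ and $2$.
Its only differential is therefore $d_{1}$, which is defined over $\Q$.
Hence this volume is zero too.
\end{proof}

\begin{proposition}\label{global contribution}
For any volumes on the stalks of $\cU$, the complexes $C(N; \cU)$ and $C(N; \cQ)$ are perfectly paired on cohomology, and $\delta(C(N; \cU), C(N; \cQ)) = 0$.
\end{proposition}

\begin{proof}
The cover of $N$ by the open stars of vertices gives mutually adjoint exact sequences
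\begin{gather*}
0 \rightarrow C(N; \cQ) \rightarrow \bigoplus_{v} C(O_{v}; \cQ) \rightarrow \bigoplus_{e} C(O_{e}; \cQ) \rightarrow \bigoplus_{s} C(O_{s}; \cQ) \rightarrow 0, \\
0 \leftarrow C(N; \cU) \leftarrow \bigoplus_{v} C_{c}(O_{v}; \cU) \leftarrow \bigoplus_{e} C_{c}(O_{e}; \cU) \leftarrow \bigoplus_{s} C_{c}(O_{s}; \cU) \leftarrow 0,
\end{gather*}
where $v$, $e$ and $s$ run through the vertices, edges and triangles.
Both sequences are compatible with our volumes.
(Filtering the coefficients by skeleta reduces this to coefficients that are constant on one open simplex and zero elsewhere.
In that case the whole sequence is a rational one tensored with the stalk.)
Thus the pairing is perfect by \Cref{local duality}, and by (\ref{additivity}) the number to be computed is $\sum_{\sigma} (-1)^{\dim \sigma} \delta_{\sigma}$.

Put $c(\sigma, \tau) = \omega_{\cU_{\tau}} - T_{\sigma\tau}(\omega_{\cU_{\sigma}}) \in \Q/\Z$.
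By \Cref{local contribution}, we have $\delta_{\sigma} = t_{0} + \sum_{\tau > \sigma} (-1)^{\dim \tau} c(\sigma, \tau)$.
Hence
$$
\sum_{\sigma} (-1)^{\dim \sigma} \delta_{\sigma} = \chi(N) t_{0} + \sum_{v < s} c(v, s) - \sum_{v < e} c(v, e) - \sum_{e < s} c(e, s).
$$
The first term vanishes because $\chi(N)$ is even.
Each pair $\sigma < \tau$ belongs to exactly one flag $v < e < s$ that is positive for the orientation of $N$.
So the remaining terms are the sum of $c(v, s) - c(v, e) - c(e, s)$ over the positive flags, and each summand vanishes by (\ref{transitivity}).
\end{proof}

\begin{proof}[Proof of \Cref{localization}]
By \Cref{reduction} and \Cref{global contribution}, it suffices to show that the pairing on $H^{*}(N; \cV)$ is perfect, and to compute $t(C(N; \cV))$.

Choose a side of the image of each essential circle $S$.
The classes $a_{+}(p)$ span a local system on $S$ with monodromy $g_{S} = \pm \rho([S])$, where the sign records whether the orientation of the sphere $S^{k-1}$ is preserved.
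By \Cref{local structure}(b) and (c), the space $H^{*}(N; \cV)$ with its volume is the sum of the cohomologies of the essential circles with these coefficients, shifted by $k$ degrees.
A circle with $g_{S} \neq 1$ is acyclic and contributes $\pm \nu(1 - g_{S})$.

A circle with $g_{S} = 1$ has a basis of volume zero that consists of the parallel section $\xi_{S}$ given by $a_{+}$, in degree $k$, and of the class $\zeta_{S}$ given by $a_{+}$ on a single edge, in degree $k+1$.
Choose a small rectangle $I \times J \subset N$ around an interior point of the image of this edge, over which $f$ is the product of $\operatorname{id}_{I}$ and a Morse function $W \rightarrow J$ with one critical point $p$.
The class $a_{+}(p)$ spans the kernel of $H^{k}(W) \rightarrow H^{k}(\partial W)$, so it is represented by a closed form $\alpha$ with support in the interior of $W$.
Then $\zeta_{S}$ is represented by $\eta \otimes \alpha$, where $\eta$ is a bump $1$-form on $I$ with integral $1$.
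Over the rectangle, $\xi_{S}$ is represented by $1 \otimes \alpha$, and $\xi_{S'}$ vanishes for $S' \neq S$.
Therefore the matrix $\langle \xi_{S'}, \zeta_{S} \rangle$ is diagonal, with entries $\pm \int_{W} \langle \alpha \wedge \alpha \rangle$.
These entries are $\pm$hermitian.
They are non-zero because the intersection form is non-degenerate on the image of $H^{k}(W, \partial W)$ in $H^{k}(W)$.
Thus the pairing is perfect, and the circles with $g_{S} = 1$ contribute zero.
\end{proof}

\section{Polycyclic groups}\label{groups}

We now construct groups on which the right-hand side of \Cref{localization} can be made to vanish.
Fix an odd integer $n \geq 5$, and put $m = n+1$.

\subsection{Construction of the groups}
Let $\Gamma = \Z^{m} \rtimes \langle \iota \rangle$, where $\iota$ has order two and acts by $-1$.
Let $w \colon \Gamma \rightarrow \Z/2$ be the projection.
We call the elements $v \in \Z^{m}$ \emph{translations}, and the involutions $v\iota$ \emph{reflections}.

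Choose distinct odd primes $p_{1}, \dots, p_{m}$, and let $R = \Z[\sqrt{2p_{1}}, \dots, \sqrt{2p_{m}}] \subset \R$.
The products of distinct generators form a $\Z$-basis of $R$.
Taking the coefficient of $1$ modulo $2$ defines a ring homomorphism $\pi \colon R \rightarrow \Z/2$, whose kernel we denote by $R_{0}$.
Let $\iota$ act on $R$ by changing the signs of all generators.
By Pell's equation there are units $\varepsilon_{j} > 1$ in $\Z[\sqrt{2p_{j}}]$ with $\iota(\varepsilon_{j}) = \varepsilon_{j}^{-1}$.
They are multiplicatively independent, as one sees by changing the sign of one generator at a time, and $\varepsilon_{j}^{2} \in 1 + 2R$.
We let a translation $v$ act on $R$ as multiplication by $\varepsilon^{2v} = \prod_{j} \varepsilon_{j}^{2v_{j}}$.
This defines an action of $\Gamma$ on the additive group $R$ that preserves $\pi$.

For $l \geq 1$, let $\Gamma$ act on $X_{l} = (\Z/2^{l})^{m}$ by $v \cdot x = x + 2v$ and $\iota \cdot x = -x$.
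Let $A_{l}$ be the group of maps $\varphi \colon X_{l} \rightarrow R$ for which $\pi \circ \varphi$ is constant, and denote this constant by $\pi(\varphi)$.
It is a free abelian group of finite rank, on which $\Gamma$ acts by $(\gamma\varphi)(x) = \gamma \cdot \varphi(\gamma^{-1}x)$.

\begin{lemma}\label{module}
\begin{enumerate}[(a)]
\item No non-zero translation fixes a non-zero element of $A_{l}$.
\item If $r$ is a reflection and $r\varphi = -\varphi$, then $\pi(\varphi) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a).
For $v \neq 0$, the translation $2^{l}v$ acts trivially on $X_{l}$, and so acts on $A_{l}$ as multiplication by a real number different from $1$.

(b).
The reflection $r = v\iota$ fixes the point $v \in X_{l}$.
Hence $a = \varphi(v)$ satisfies $\varepsilon^{2v}\iota(a) = -a$, that is, $\iota(\varepsilon^{-v}a) = -\varepsilon^{-v}a$.
So the coefficient of $1$ in $\varepsilon^{-v}a$ vanishes, and $\pi(a) = 0$.
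\end{proof}

Put $B = A_{l} \oplus A_{l}$, and define
$$
P_{l} = \{(\varphi, \psi; \gamma) \in B \rtimes \Gamma \; ; \; \pi(\psi) = w(\gamma)\}, \qquad u(\varphi, \psi; \gamma) = \pi(\varphi).
$$
The group $P_{l}$ is torsion-free.
Indeed, a non-trivial element of finite order would lie over a reflection $r$ and have order two.
Then $r\psi = -\psi$ and $\pi(\psi) = 1$, contrary to \Cref{module}(b).

Let $\He$ be the Heisenberg group generated by $x$, $y$ and a central element $z$ with $xyx^{-1}y^{-1} = z^{2}$.
Let $u' \colon \He \rightarrow \Z/2$ be the homomorphism $x^{a}y^{b}z^{c} \mapsto c$.
We define the torsion-free polycyclic groups
$$
\Pi = P_{l} \times \He, \qquad G_{l} = \{\gamma \in \Pi \; ; \; u(\gamma) = u'(\gamma)\},
$$
where $u$, $u'$ and $w$ are regarded as homomorphisms on $\Pi$.

\subsection{Characters}\label{characters}
The real group algebra of a torsion-free polycyclic group is Noetherian, and has no zero divisors by the theorem of Farkas and Snider \cite{fs}.
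So $\R[\Pi]$ has a skew field of fractions $\Delta$, to which the involution $\bar{\gamma} = \gamma^{-1}$ extends.
The homomorphism $w$ gives a grading $\Delta = \Delta_{0} \oplus \Delta_{1}$ into \emph{even} and \emph{odd} elements, where $\Delta_{0}$ is the skew field of fractions of $\R[\ker w]$.
Fix an odd element $g \in \Pi$ with $u(g) = 0$, and put $s = g + g^{-1}$.

\begin{lemma}\label{commutative character}
Let $\R(B)$ be the field of fractions of $\R[B]$.
The homomorphism $u \colon B \rightarrow \Z/2$ extends to a character $\theta_{0}$ of $\R(B)$ that is invariant under translations, and vanishes on all $c \neq 0$ such that $r(\bar{c}) = \pm c$ for some reflection $r$.
\end{lemma}

\begin{proof}
Write $D = \R(B)^{\times}/\R^{\times}$ additively.
In this proof, we let a reflection $r$ act by $c \mapsto r(\bar{c})$, and translations as usual.
This is again an action of $\Gamma$ that preserves $u$.
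By \Cref{module}(b), $u$ vanishes on the elements of $B$ that are fixed by a reflection.

Since $\R[B]$ is factorial, $D/B$ is free abelian on the set of its primes, which $\Gamma$ permutes.
A translation fixing a prime preserves the finite set of differences of the exponents of its monomials, and this set contains a non-zero vector.
By \Cref{module}(a), the translation is zero.
So the stabilizer of a prime is trivial or generated by one reflection.

Let $r$ run through representatives of the conjugacy classes of reflections.
Let $D_{r} \subset D$ be generated by $B$ and the primes fixed by $r$.
There is a homomorphism $\theta_{r} \colon D_{r} \rightarrow \Q/\Z$ that equals $u$ on $B$ and vanishes on all elements fixed by $r$, because these two prescriptions agree where both apply and $\Q/\Z$ is divisible.
Note that $\theta_{r}(rc) = -\theta_{r}(c)$.

The centralizer of $r$ is $\langle r \rangle$.
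Therefore each orbit of primes that is not free contains exactly one prime $c$ fixed by one of our representatives $r$.
We put $\theta_{0}(\gamma c) = (-1)^{w(\gamma)}\theta_{r}(c)$ for these primes, $\theta_{0}(\gamma c) = 0$ for one chosen prime $c$ in each free orbit, and $\theta_{0} = u$ on $B$.
The only relations to be checked are the translates of $rc = c + b$ with $b \in B$.
They hold because $-\theta_{r}(c) = \theta_{r}(c) + u(b)$ and $2u = 0$.
Thus $\theta_{0}$ extends all $\theta_{r}$, and $\theta_{0} \circ \gamma = (-1)^{w(\gamma)}\theta_{0}$.

By prime factorization, an element of $D$ fixed by $r$ has the form $c' + c'' + rc''$, where $c' \in D_{r}$ is fixed by $r$.
So $\theta_{0}$ vanishes on it.
The same follows for all reflections by conjugation.
\end{proof}

\begin{proposition}\label{theta}
\begin{enumerate}[(a)]
\item There is a character $\theta$ of $\Delta_{0}$ such that $\theta(\gamma) = u(\gamma)$ for even $\gamma \in \Pi$, $\theta(s^{-1}\gamma) = u(\gamma)$ for odd $\gamma \in \Pi$, and $\theta(s^{-1}a) = 0$ for all odd $\pm$hermitian $a \neq 0$.
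\item There is a character $\theta' \colon \Delta^{\times} \rightarrow \Z/2$ that extends $u'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a).
We take leading terms twice.
First, embed $\R[\He]$ by $x = e^{X}$, $y = e^{Y}$, $z = e^{Z}$ into the algebra of formal series in $X$, $Y$ and a central variable $Z$ with $XY - YX = 2Z$.
An element of $\R[\Pi]$ becomes a series in the monomials $X^{a}Y^{b}Z^{c}$ with coefficients in $\R[P_{l}]$.
Order the monomials by the weight $a + b + 3c$, and then lexicographically.
Reordering the factors of a monomial changes it only by terms of higher weight.
Since $\R[P_{l}]$ is a domain, taking the lowest non-zero coefficient is a multiplicative map $\R[\Pi] \setminus 0 \rightarrow \R[P_{l}] \setminus 0$.
It extends the projection $\Pi \rightarrow P_{l}$ and preserves parity.
It commutes with the involution up to sign, because the involution negates $X$, $Y$ and $Z$.

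Second, write a non-zero element of $\R[P_{l}]$ of parity $e$ as $\sum_{v} \iota^{e} v \, c_{v}$ with $c_{v} \in \R[B]$.
Assign to it $\theta_{0}(c_{v})$, where $v$ is lexicographically largest with $c_{v} \neq 0$.
Composing the two steps, we obtain a function $\vartheta$ on the non-zero homogeneous elements of $\R[\Pi]$ that equals $u$ on $\Pi$.
By translation invariance of $\theta_{0}$, we have $\vartheta(ab) = \vartheta(a) + \vartheta(b)$ whenever $b$ is even.
For a reflection $r$ we have $\overline{rc} = r \cdot r(\bar{c})$, so $\vartheta$ vanishes on odd $\pm$hermitian elements by \Cref{commutative character}.
In particular, $\vartheta(s) = 0$.

The restriction of $\vartheta$ to even elements extends to a character $\theta$ of $\Delta_{0}$.
For odd $a \neq 0$ in $\R[\Pi]$, write $s^{-1}a = b'b^{-1}$ with even $b, b' \in \R[\Pi]$.
Then $ab = sb'$, and so $\theta(s^{-1}a) = \vartheta(a)$.
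Finally, let $a \neq 0$ be an odd $\pm$hermitian element of $\Delta$, and choose an even $b \neq 0$ in $\R[\Pi]$ with $ab \in \R[\Pi]$.
Then $a' = \bar{b}ab$ and $s' = \bar{b}sb$ are odd $\pm$hermitian elements of $\R[\Pi]$.
As $s^{-1}a$ is conjugate to $(s^{-1}s')^{-1}(s^{-1}a')$, we get $\theta(s^{-1}a) = 0$.

(b).
The lexicographic order on the elements $x^{a}y^{b}z^{c}$ of $\He$ is invariant under left and right multiplication.
Regard a non-zero element of $\R[\Pi]$ as a combination of elements of $\He$ with coefficients in $\R[P_{l}]$, and evaluate $u'$ on the largest element that occurs.
This takes products to sums, and so extends to $\Delta^{\times}$.
\end{proof}

The formula $a^{\star} = s^{-1}\bar{a}s$ defines an involution of $\Delta_{0}$.
We have $a^{\star} = \pm a$ if and only if $\overline{sa} = \pm sa$, so \emph{$\theta$ is balanced for $\star$}.
A perfect $\pm$hermitian pairing $\langle \; , \, \rangle$ over $\Delta$ gives a perfect $\pm$hermitian pairing over $(\Delta_{0}, \star)$, namely
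\begin{align}\label{odd pairing}
[\xi, \zeta] = s^{-1} \cdot (\text{odd part of } \langle \xi, \zeta \rangle).
\end{align}
For $a \in \Delta^{\times}$, let $\ell_{a}$ be left multiplication by $a$ on the right $\Delta_{0}$-vector space $\Delta$.
We define two characters of $\Delta$ by
$$
\nu_{1}(a) = \theta(\det \ell_{a}), \qquad \nu_{2}(a) = \theta'(a) + \theta'(\bar{a}).
$$

\begin{proposition}\label{nu}
The characters $\nu_{1}$ and $\nu_{2}$ are balanced and vanish on $\Pi$.
If $\gamma \in \Pi$ and $1 \pm \gamma \neq 0$, then $\nu_{1}(1 \pm \gamma) = u(\gamma)$ and $\nu_{2}(1 \pm \gamma) = u'(\gamma)$.
\end{proposition}

\begin{proof}
Since $\theta'$ takes values in $\Z/2$, the character $\nu_{2}$ is balanced.
Its value on $1 \pm \gamma$ follows from $1 \pm \gamma = \pm\gamma(1 \pm \gamma^{-1})$.

Apply (\ref{odd pairing}) to the pairing $\bar{\xi}\zeta$ on $\Delta$.
If $a \neq 0$ is $\pm$hermitian, then both $[\xi, \zeta]$ and $[\xi, a\zeta]$ are perfect and $\pm$hermitian.
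The matrix of $\ell_{a}$ is the quotient of their Gram matrices, so $\nu_{1}(a) = 0$.

For even $\gamma$, the matrix of $\ell_{1 \pm \gamma}$ in the basis $(1, s)$ is diagonal with entries $1 \pm \gamma$ and $(1 \pm \gamma^{-1})^{\star}$.
So $\nu_{1}(1 \pm \gamma) = \theta(1 \pm \gamma) - \theta(1 \pm \gamma^{-1}) = u(\gamma)$.
For odd $\gamma$, the basis $(1, \gamma)$ gives the determinant
$$
1 - \gamma^{2} = (s^{-1}\gamma^{-1})^{-1} \cdot s^{-1}(\gamma^{-1} - \gamma),
$$
on which $\theta$ takes the value $u(\gamma)$ by \Cref{theta}(a).
Finally, $\gamma = (1 + \gamma)(1 + \bar{\gamma})^{-1}$ gives $\nu_{i}(\gamma) = 2\nu_{i}(1 + \gamma) = 0$.
\end{proof}

\subsection{Lifting cobordism classes}
The projection $G_{l} \rightarrow \Gamma \times \He$ is surjective, and its kernel $K_{l}$ is the group of all maps $X_{l} \rightarrow R_{0} \oplus R_{0}$.
The reductions $X_{l+1} \rightarrow X_{l}$ induce inclusions $G_{l} \subset G_{l+1}$.
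Let $G_{\infty}$ and $K_{\infty}$ be the unions of the groups $G_{l}$ and $K_{l}$.

\begin{proposition}\label{lifting}
Every element of order two in $\Omega^{SO}_{n}(B(\Gamma \times \He))$ lifts to $\Omega^{SO}_{n}(BG_{l})$ for some $l$.
\end{proposition}

\begin{proof}
Fix $q \geq 1$, and put $W_{l} = H_{q}(K_{l}; \Z/2) = \bigwedge^{q}(K_{l}/2K_{l})$.
We first show that
\begin{align}\label{acyclic}
H_{p}(\Z^{m}; H_{q}(K_{\infty}; \Z/2)) = 0 \qquad \text{for } p < m.
\end{align}
Translations act trivially on $R_{0}/2R_{0}$, because $\varepsilon_{j}^{2} \in 1 + 2R$.
They act on $X_{l}$ through a free action of $J_{l} = (\Z/2^{l-1})^{m}$.
Thus $W_{l}$ is the permutation module over $\Z/2$ on the $q$-element subsets of a free $J_{l}$-set, and the stabilizers of these subsets have order at most $q$.
By Shapiro's lemma, $H^{i}(J_{l'}; W_{l'})$ is detected by restriction to such stabilizers.
If $2^{l'-l} \geq q$, then they map trivially to $J_{l}$.
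Hence $H^{i}(J_{l}; W_{l}) \rightarrow H^{i}(J_{l'}; W_{l'})$ is zero for $i > 0$.
So the continuous cohomology of the $2$-adic group $\Z_{2}^{m} = \varprojlim J_{l}$ with coefficients in $\varinjlim W_{l}$ vanishes in positive degrees.
For discrete $2$-torsion modules, it agrees with the cohomology of $\Z^{m}$ (compare \cite[I.2.6]{ser}).
Now (\ref{acyclic}) follows from Poincar\'e duality for $\Z^{m}$.

As $\Z^{m}$ is normal in $\Gamma \times \He$, the Hochschild-Serre spectral sequence shows that (\ref{acyclic}) also holds for $\Gamma \times \He$ in place of $\Z^{m}$.
The spectral sequence of the extension $K_{\infty} \rightarrow G_{\infty} \rightarrow \Gamma \times \He$ then shows that the pair $(B(\Gamma \times \He), BG_{\infty})$ has no homology with coefficients in $\Z/2$ in degrees $\leq m = n+1$.
By the Atiyah-Hirzebruch spectral sequence, its oriented bordism with coefficients in $\Z/2$ vanishes in degree $n+1$.
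Hence its $n$th oriented bordism group has no element of order two.
The given class therefore lifts to $BG_{\infty}$, and by compactness to some $BG_{l}$.
\end{proof}

\section{Torsion and Stiefel-Whitney numbers}\label{SW}

Let $M$ be a closed connected oriented $n$-manifold with a homomorphism $\rho \colon \pi_{1}(M) \rightarrow \Pi$, where $\Pi$ is as in \Cref{groups}.
We also write $u$, $u'$ and $w$ for the induced classes in $H^{1}(M; \Z/2)$.
Our aim is to compute $t_{\nu_{1}}(M)$ and $t_{\nu_{2}}(M)$.

The characters $\theta$ and $\theta'$ do not vanish on group elements, so we must keep track of frames.
Consider a closed manifold $X$ with a local system of lines, and a character whose restriction to the structure group is a non-zero homomorphism to $\Z/2$.
This homomorphism defines a double cover of $X$.
Choose a closed hypersurface $Y \subset X$, and a section of the cover over $X \setminus Y$ that changes sheets across $Y$.
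We call a frame \emph{adapted} if it lies over this section.
A Morse function $h$ on $X$ without critical points on $Y$ defines a volume $\omega_{h}$ on $H^{*}(X)$, by means of its Morse complex and adapted frames.
The following lemma is a form of the dependence of torsion on Euler structures \cite{tur}.

\begin{lemma}\label{comparison}
For two such Morse functions, $\omega_{h_{0}} - \omega_{h_{1}} \in \Z/2$ is the parity of the number of zeros of a generic homotopy from $\nabla h_{0}|_{Y}$ to $\nabla h_{1}|_{Y}$ through sections of $TX|_{Y}$.
\end{lemma}

\begin{proof}
Join the functions by a generic path $h_{t}$.
Then $(t, x) \mapsto (t, h_{t}(x))$ has only fold points and cusps, as in a cusp cobordism \cite{wra}.
We may assume that its singular set meets $[0, 1] \times Y$ transversely in fold points.
These intersections are the zeros to be counted.
Between them, the based Morse complex changes only by handle slides, and by creation and elimination of cancelling pairs at the cusps \cite{cer}.
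None of these changes the volume.
At an intersection, one frame is multiplied by a group element on which the character takes the value $1/2$.
\end{proof}

\begin{proposition}\label{characteristic number}
We have
$$
t_{\nu_{1}}(M) = \sum_{j=0}^{n-1} \langle u w^{j} w_{n-1-j}(M), [M] \rangle, \qquad t_{\nu_{2}}(M) = \langle u' w_{n-1}(M), [M] \rangle.
$$
\end{proposition}

\begin{proof}
Let $b$ be a self-dual basis of $H^{*}(M)$ over $\Delta$.

\textit{Step 1.}
We compute $t_{\nu_{2}}(M)$.
Take $Y$ dual to $u'$, and let $h$ be a Morse function without critical points on $Y$.
The based Morse complex of $-h$ is the conjugate dual of that of $h$.
Hence the two summands $\theta'(a)$ and $\theta'(\bar{a})$ of $\nu_{2}$ contribute $\omega_{h}(b)$ and $\omega_{-h}(b)$, where both volumes are formed with $\theta'$.
These values lie in $\Z/2$, so $t_{\nu_{2}}(M) = \omega_{h} - \omega_{-h}$.
Let $\xi \subset TM|_{Y}$ be the orthogonal complement of $\nabla h$.
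Rotating $\nabla h$ to $-\nabla h$ through a generic section of $\xi$, we see from \Cref{comparison} that $t_{\nu_{2}}(M) = \langle w_{n-1}(\xi), [Y] \rangle$.
This is the stated number.

\textit{Step 2.}
We express $t_{\nu_{1}}(M)$ on the double cover $X \rightarrow M$ defined by $w$.
Let $T$ be its deck transformation.
From now on, $Y$ is dual to $u$, and $h$ and $\xi$ are chosen accordingly.
We pull back $Y$, the section, and $h$ to $X$, and denote the lifted function by $h_{0}$.

As a local system over $\Delta_{0}$, $\cL$ is the direct image of the system of lines $\cL_{0}$ on $X$ spanned by the frames.
The odd part of the hermitian form pairs the lines at $p$ and $Tp$.
So on $H^{*}(M; \cL) = H^{*}(X; \cL_{0})$, the pairing (\ref{odd pairing}) is given on differential forms by
$$
[\alpha, \beta] = s^{-1} \int_{X} \langle \alpha \wedge T^{*}\beta \rangle.
$$
Replacing each vector $e$ of a basis over $\Delta$ by $e$ and $eg$ gives a basis over $\Delta_{0}$, and converts volumes for $\nu_{1}$ into volumes for $\theta$.
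Since $u(g) = 0$, this takes adapted frames to adapted frames, and so takes $\omega_{M}$ to $\omega_{h_{0}}$.
It takes $b$ to a basis whose Gram matrices for $[\; , \,]$ are monomial, with entries $\pm s^{-1}g^{\pm 1}$.
As $\theta$ vanishes on these entries, we obtain
$$
t_{\nu_{1}}(M) = \omega_{h_{0}}(b_{0}),
$$
where $b_{0}$ is any basis over $\Delta_{0}$ that is self-dual for $[\; , \,]$.

\textit{Step 3.}
A generic section of the real line bundle $L$ with $w_{1}(L) = w$ gives a Morse function $h_{1}$ on $X$ with $h_{1} \circ T = -h_{1}$, which has $0$ as a regular value and no critical points over $Y$.
We claim that $\omega_{h_{1}}(b_{0}) = 0$.

Put $X_{\pm} = \{\pm h_{1} \geq 0\}$.
In the de Rham complex $C$ of $(X, \cL_{0})$, the forms supported in the interior of $X_{+}$ make up a subcomplex $U$.
It is isotropic for $[\; , \,]$ because $T(X_{+}) = X_{-}$.
The cohomologies of $U$ and $C/U$ are those of $(X_{+}, \partial X_{+})$ and $X_{-}$, and $\omega_{h_{1}}$ is the sum of the volumes given by the Morse complexes of $h_{1}$ on these two pieces.
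Now $T$ identifies the Morse complex of $h_{1}$ on $X_{-}$ with that of $-h_{1}$ on $X_{+}$.
So the two complexes are dual, with the critical point $p$ paired with $Tp$.
For adapted frames, the value of this pairing is $\pm s^{-1}\gamma$ for an odd $\gamma \in \Pi$ with $u(\gamma) = 0$, and $\theta$ vanishes on it.
Hence $\delta(U, C/U) = 0$, and the claim follows from \Cref{reduction} with $U' = U$.

\textit{Step 4.}
By Steps 2 and 3, we have $t_{\nu_{1}}(M) = \omega_{h_{0}} - \omega_{h_{1}}$, and we apply \Cref{comparison}.
Along $Y$, the field $\nabla h_{1}$ descends to a nowhere vanishing section of $TM \otimes L$.
After a small perturbation, its component in $\xi \otimes L$ has transverse zeros.
Over such a zero there are two points of $X$, and at exactly one of them $\nabla h_{1}$ is a negative multiple of $\nabla h_{0}$.
These points account for all zeros of the linear homotopy.
Therefore
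$$
t_{\nu_{1}}(M) = \langle w_{n-1}(\xi \otimes L), [Y] \rangle = \sum_{j=0}^{n-1} \langle w^{j} w_{n-1-j}(M), [Y] \rangle,
$$
as claimed.
\end{proof}

\section{Proof of \Cref{main theorem}}\label{proof}

We first find a manifold with $\kappa \neq 0$ over $\Gamma \times \He$.
Let $\Sigma = T^{2} \# \R P^{2}$.
Its fundamental group $\langle x, y, z \mid xyx^{-1}y^{-1} = z^{2} \rangle$ maps to $\He$, and $u'$ pulls back to the class $u = w_{1}(\Sigma)$, which satisfies $u^{2} \neq 0$.
Let $n = 2k+1$, and let $M_{0}$ be the projectivization of the sum of the orientation line bundle of $\Sigma$ and a trivial bundle of rank $2k-1$.
It is an $\R P^{2k-1}$-bundle over $\Sigma$.
The first Stiefel-Whitney class $w$ of the tautological line bundle defines a homomorphism $\pi_{1}(M_{0}) \rightarrow \langle \iota \rangle \subset \Gamma$.
Thus we have a map $M_{0} \rightarrow B(\Gamma \times \He)$.

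In $H^{*}(M_{0}; \Z/2)$ we have $u^{3} = 0$ and $w^{2k} = uw^{2k-1}$, and $u^{2}w^{2k-1}$ is the non-zero class of top degree.
The total Stiefel-Whitney class of $M_{0}$ is
$$
(1 + u + u^{2})(1 + w + u)(1 + w)^{2k-1}.
$$
In particular, $M_{0}$ is orientable.
The class $\sum_{j \geq 1} uw^{j}w_{n-1-j}(M_{0})$ is the part of degree $n$ of the product of the total class with $uw(1 + w)^{-1}$.
This product equals
$$
uw(1 + w)^{2k-1} + u^{2}w^{2}(1 + w)^{2k-2}.
$$
Its part of degree $n$ is
\begin{align}\label{nonzero}
uw^{2k} + (2k-2)u^{2}w^{2k-1} = u^{2}w^{2k-1} \neq 0.
\end{align}

Changing the sign of one trivial coordinate gives an orientation reversing diffeomorphism of $M_{0}$ that preserves $w$ and the projection to $\Sigma$.
So $M_{0}$ represents an element of order two in $\Omega_{n}^{SO}(B(\Gamma \times \He))$.
By \Cref{lifting}, this element is the image of the class of a map $M \rightarrow BG_{l}$ for some $l$.
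We put $G = G_{l}$.
As $G$ is finitely presented and $n \geq 5$, surgeries on spheres of dimensions $0$ and $1$ make $M$ connected, and the induced homomorphism $\rho \colon \pi_{1}(M) \rightarrow G$ bijective.
Since $u = u'$ on $G$, the number $\kappa(M, \rho)$ depends only on the bordism class over $\Gamma \times \He$.
Hence it is non-zero by (\ref{nonzero}), which proves (b).

For (a), let $(M, \rho)$ be any pair as in the theorem, and regard $\rho$ as a homomorphism to $\Pi \supset G$.
Consider the character $\nu = \nu_{1} + \nu_{2}$ of $\Delta$.
By \Cref{nu}, it is balanced, vanishes on $\Pi$, and satisfies
$$
\nu(1 \pm \gamma) = u(\gamma) + u'(\gamma) = 0
$$
for all $\gamma \in G$ with $1 \pm \gamma \neq 0$.
If $M$ has a stable map to an orientable surface without middle crossings, then \Cref{localization} gives $t_{\nu}(M) = 0$.
On the other hand, $u = u'$ on $M$, so the term $j = 0$ cancels when we add the two formulas of \Cref{characteristic number}.
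We obtain
$$
t_{\nu}(M) = t_{\nu_{1}}(M) + t_{\nu_{2}}(M) = \kappa(M, \rho).
$$
Thus no such map exists if $\kappa(M, \rho) \neq 0$, and \Cref{main theorem} is proved. \qed

\end{document}
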